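\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\DD}{\mathbb D}
\newcommand{\hC}{\widehat{\mathbb C}}
\newcommand{\M}{\mathcal M}
\newcommand{\LL}{\mathcal L}
\newcommand{\hL}{\widehat{\mathcal L}}
\newcommand{\lam}{\lambda}
\newcommand{\ze}{\zeta}
\newcommand{\sm}{\setminus}
\newcommand{\ov}{\overline}
\newcommand{\psl}{\mathrm{PSL}(2,\mathbb C)}
\newcommand{\ssl}{\mathrm{SL}(2,\mathbb C)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\title{Limits of linear slices by Klein combination}
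\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fixing the trace of one generator cuts a linear slice out of the space of
Kleinian punctured torus groups. Ito proved that, as this trace tends to $2$,
the slices converge to the Maskit slice if the approach is horocyclic, and
subconverge to a proper subset of it if the approach is tangential.
We prove this by playing ping-pong on one fixed quasidisk, with no drilling
or filling of hyperbolic $3$-manifolds. The argument also gives Ito's
description of the limits. We show that one clause of that description needs
an additional hypothesis, which holds generically.
\end{abstract}

\section{Introduction}

The space of Kleinian punctured torus groups has a well-understood interior and
an intricate boundary. Its points were classified by Minsky \cite{Mi}, and
Bromberg \cite{Br} found that it fails to be locally connected at certain groups
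in which a generator is parabolic. This paper concerns one-dimensional slices of
the space near the locus where a generator is parabolic.

Let $S$ be a once-punctured torus, and let $a,b$ be standard generators of
$\pi_1(S)$. The \emph{linear slice} $\LL(\beta)$ consists of those $\alpha\in\C$
for which some discrete faithful representation $\rho:\pi_1(S)\to\psl$ satisfies
\begin{equation}\label{traces}
\tr\rho([a,b])=-2,\qquad \tr^2\rho(a)=\alpha^2,\qquad \tr^2\rho(b)=\beta^2 .
\end{equation}
The slice $\LL(2)$ is the \emph{Maskit slice}. The behavior of $\LL(\beta)$ as
$\beta\to2$ was studied by Parker and Parkkonen \cite{PP} for real $\beta>2$,
and by Ito \cite{It} for complex $\beta$.

Given $\beta_n\in\C\sm[-2,2]$ tending to $2$, write
$\beta_n=2\cosh(\lam_n/2)$ with $\re\lam_n>0$ and $\lam_n\to0$.
The convergence is \emph{horocyclic} if each disk $\{|\lam-r|<r\}$, $r>0$,
contains all but finitely many $\lam_n$, and \emph{tangential} if one of these
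disks contains no $\lam_n$. Our purpose is to give a short proof of the main
theorem of \cite{It}.

\begin{thm}[Ito]\label{main}
Let $\beta_n\in\C\sm[-2,2]$ tend to $2$. In the horocyclic case, the slices
$\LL(\beta_n)$ have Hausdorff limit $\LL(2)$. In the tangential case, a
subsequence of them has a Hausdorff limit properly contained in $\LL(2)$.
\end{thm}

Ito's proof starts from Bromberg's local model for the deformation space, which
is built with the drilling and filling theorems of cone-manifold theory.
It then compares that model with the trace coordinates, using estimates of
McMullen and Magid. The proof below needs neither the model nor the estimates.
It shares two background results with \cite{It}: the closedness of the set of
discrete faithful representations, and Minsky's description of the Maskit slice
itself. The remaining tools are standard facts about quasiconformal maps of the
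plane. Discreteness of the groups with $\beta\ne2$, which is the main
difficulty, is verified directly.

We also identify the limits (Theorem \ref{precise}). This recovers the refined
statements \cite[Theorems 6.8 and 6.6(2)]{It} in full. The remaining refined
statement, \cite[Theorem 6.6(1)]{It}, says that the tangential Hausdorff limit is
always an explicit set $i\M(\ze)$. Step (H1) of its proof takes for granted that
$\M(\ze)$ is the closure of its interior. We prove the statement under exactly
this hypothesis. Proposition \ref{exc} shows that the hypothesis holds for
generic $\ze$, and that without it the statement is false.
Theorem \ref{main} is not affected.

Here is the idea. A punctured torus group has index two in a group generated by
an involution $P$ and an infinite dihedral group $D$. Suppose that $P$ exchanges
the inside and outside of a Jordan domain $\Delta$, and that the $D$-translates
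of $\Delta$ are disjoint. Then the representation is discrete and faithful.
Far out in the Maskit slice, the unit disk is such a domain, and a quasiconformal
conjugacy gives one at every other interior point. We show that \emph{the same
domain} continues to work when $\beta$ moves away from $2$. In a suitable
coordinate, $D$ acts by translations and half-turns governed by the lattice
$2\Z+(4\pi i/\lam)\Z$, so disjointness can be tested on the limit of these
lattices. Only two translates touch $\Delta$, and quasisymmetry keeps them from
overlapping it. In the horocyclic case the lattices tend to $2\Z$. In the
tangential case a second period survives, and we take the upper and lower halves
of $\Delta$ from two different Maskit groups.

Several ingredients come from earlier work. The extension by involutions goes
back to J{\o}rgensen \cite{Jo2}. The matrices of Section 3 follow Parker and
Parkkonen \cite{PP}, who used them for a gluing construction at real $\lam$.
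The normalized twist parameter and its two periods appear in
\cite[Section 7]{It}, where they serve to restate the theorem after it is proved.
The description of a rank-two cusp by a pair of Maskit parameters is Bromberg's
\cite[Proposition 4.7]{Br}. Perturbing a ping-pong configuration is also the
principle of Weisman's general Dehn filling theorem \cite{We}, which extends a
theorem of McMullen \cite{Mc} by means of automata for relatively hyperbolic
groups. We do not use those theorems.

Section 2 lists the results that we quote, Section 3 sets up coordinates, and
Section 4 constructs $\Delta$. Section 5 proves the theorem for both kinds of
convergence at once. Section 6, which is not needed for Theorem \ref{main},
examines the additional hypothesis. The line of argument is
\[
\fbox{Lemmas \ref{klein}, \ref{conj}}\Rightarrow
\fbox{Proposition \ref{disk}}\Rightarrow
\fbox{Lemma \ref{key}}\Rightarrow
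\fbox{Theorem \ref{precise}}\,.
\]

\section{Spaces of representations}

A pair $A,B\in\ssl$ with $\tr[A,B]=-2$ is determined up to conjugacy by
$(x,y,z)=(\tr A,\tr B,\tr AB)$, and $x^2+y^2+z^2=xyz$; see \cite{Go}.
For fixed $x,y$, the two roots $z$ are exchanged by $B\mapsto B^{-1}$.
Consequently, whether $\alpha\in\LL(\beta)$ can be tested on any one
representation satisfying \eqref{traces}.

\begin{thm}[Chuckrow, J{\o}rgensen; see \cite{Jo1}]\label{closed}
A pointwise limit of discrete faithful representations $\pi_1(S)\to\psl$ is
discrete and faithful.
\end{thm}

Let $\M$ be the set of $\mu\in\C$ for which $z\mapsto\mu+1/z$ and $z\mapsto z+2$
freely generate a discrete group. Then $\LL(2)=i\M$ and $\M=-\M$.
Put $\M^\pm=\{\mu\in\M:\pm\im\mu>0\}$.

\begin{thm}[{Minsky \cite[Theorem B and Section 12.3]{Mi}}]\label{minsky}
We have $\M=\M^+\cup\M^-$, and each of $\M^\pm$ is homeomorphic to a closed disk
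minus a boundary point.
\end{thm}

See also \cite{KS} and \cite[Section 4]{Br} for the coordinate $\mu$.
We use only that $\M$ misses $\R$ and that, by invariance of domain,
$\inte\M^\pm$ is a simply connected domain which is dense in $\M^\pm$.

Let $U\subsetneq\C$ be a simply connected domain with a base point.
A \emph{holomorphic motion} of $E\subset\hC$ over $U$ is a family of injections
$f_\mu:E\to\hC$, $\mu\in U$, equal to the inclusion at the base point, such that
$f_\mu(z)$ is holomorphic in $\mu$ for each $z$.

\begin{thm}[{Equivariant $\lam$-lemma \cite[Theorem 1]{EKK}}]\label{ekk}
Let $\Gamma$ be a group of M\"obius transformations preserving a set $E$ with at
least three points. Let $f_\mu$ be a holomorphic motion of $E$ over $U$ such that
$f_\mu\circ g=\theta_\mu(g)\circ f_\mu$ for all $g\in\Gamma$ and $\mu\in U$,
with $\theta_\mu(g)$ M\"obius. Then the $f_\mu$ extend to quasiconformal
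homeomorphisms of $\hC$ satisfying the same identities.
\end{thm}

Finally, we need two textbook facts \cite{AIM}. A homeomorphism of the plane
which is quasiconformal off a line is quasiconformal. A quasiconformal
homeomorphism $F$ of $\C$ is quasisymmetric, so there is a constant $H$ with
\begin{equation}\label{qs}
|x'-x|\le|y-x|\quad\Longrightarrow\quad |F(x')-F(x)|\le H\,|F(y)-F(x)| .
\end{equation}

\section{Complex Fenchel--Nielsen coordinates}

Consider the groups
\[
D=\langle q,b\mid q^2=(qb)^2=1\rangle,\qquad G=\langle p\mid p^2=1\rangle*D .
\]
The elements of $D$ are $b^j$ and $b^jq$, $j\in\Z$. The words of even length in
the involutions $p,q,qb$ form a subgroup of index two in $G$. It is free on
$a=qp$ and $b$, and we identify it with $\pi_1(S)$. Since $G$ has no nontrivial
finite normal subgroup, a representation of $G$ is discrete and faithful if and
only if its restriction to $\pi_1(S)$ is.

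For $0<|\lam|<1$ put $t=\tanh(\lam/4)$ and
\[
T_\lam^s=\begin{pmatrix}\cosh(\lam s/4)&t^{-1}\sinh(\lam s/4)\\
t\sinh(\lam s/4)&\cosh(\lam s/4)\end{pmatrix},\qquad
T_0^s=\begin{pmatrix}1&s\\0&1\end{pmatrix}.
\]
These are one-parameter groups in $s\in\C$, and $T^s_\lam$ is continuous in
$(\lam,s)$, also at $\lam=0$. The matrix $J=\mathrm{diag}(-i,i)$ acts as
$z\mapsto-z$ and conjugates $T^s_\lam$ to $T^{-s}_\lam$. We may therefore define
$\rho_{\lam,\mu}:G\to\psl$ by sending $p,q,b$ to
\[
P=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad Q=T_\lam^\mu J,\qquad
B_\lam=T_\lam^2=\begin{pmatrix}c&c+1\\c-1&c\end{pmatrix},
\]
where $c=\cosh(\lam/2)$. Set
\[
\hL(\lam)=\{\mu\in\C:\rho_{\lam,\mu}\text{ is discrete and faithful}\}.
\]
For $\lam=0$ the elements $p,q,b,a$ act as $-1/z$, $\mu-z$, $z+2$, $\mu+1/z$.
Thus $\hL(0)=\M$.

Put $A=QP$. Then $A^{-1}B_\lam^{-1}AB_\lam=-(PB_\lam)^2$, which has trace $-2$
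because $\tr PB_\lam=2$. Moreover
\[
\tr A=h_\lam(\mu):=2i\coth(\lam/2)\sinh(\lam\mu/4)\qquad(\lam\neq0).
\]
By Section 2, it follows that
\begin{equation}\label{dict}
\mu\in\hL(\lam)\iff h_\lam(\mu)\in\LL\bigl(2\cosh(\lam/2)\bigr).
\end{equation}
Adding $2$ to $\mu$ replaces $a$ by $ba$, while adding $4\pi i/\lam$ does not
change $\rho_{\lam,\mu}$. Hence
\begin{equation}\label{period}
\hL(\lam)\text{ is invariant under translation by }2\Z+(4\pi i/\lam)\Z .
\end{equation}

The same lattice describes the action of $D$. Let
$\phi_\lam(u)=t^{-1}\tanh(\lam u/4)$. The addition formula for $\tanh$ gives
$T^s_\lam\phi_\lam(u)=\phi_\lam(u+s)$, and we have
\begin{equation}\label{lin}
\begin{gathered}
B_\lam\phi_\lam(u)=\phi_\lam(u+2),\qquad Q\phi_\lam(u)=\phi_\lam(\mu-u),\\
\phi_\lam(u)=\phi_\lam(u')\iff u'-u\in(4\pi i/\lam)\Z .
\end{gathered}
\end{equation}
As $\lam\to0$, we have $\phi_\lam(u)\to u$ and $h_\lam(\mu)\to i\mu$, locally
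uniformly on $\C$.

\section{Combination along a quasidisk}

\subsection{Klein combination}

The following is a case of Klein's combination theorem.

\begin{lem}\label{klein}
Let $\rho=\rho_{\lam,\mu}$, and let $\Delta$ be a Jordan domain with
$P\Delta=\hC\sm\ov\Delta$. If $\rho(d)\Delta\cap\Delta=\emptyset$ for all
$d\in D\sm\{1\}$, then $\mu\in\hL(\lam)$.
\end{lem}

\begin{proof}
We omit $\rho$ from the notation. The open sets $d\Delta$, $d\in D$, which we
call tiles, are pairwise disjoint. Those with $d\ne1$ lie in $p\Delta$.
Write $g\in G\sm\{1\}$ as a word whose letters are alternately $p$ and elements
of $D\sm\{1\}$.

If $g$ ends with $p$, induction on the length shows that $g$ maps $p\Delta$ into
a single tile. So $g$ moves at least one of $b\Delta$, $b^{-1}\Delta$ off itself.
If $g$ begins with $p$, this conclusion holds for $g^{-1}$, and hence for $g$.
In the remaining case the same induction gives $g\Delta\subset p\Delta$.
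Thus every $g\ne1$ moves one of $\Delta,b\Delta,b^{-1}\Delta$ off itself.
No M\"obius transformation sufficiently near the identity does so.
\end{proof}

For $\lam=0$, the $D$-translates of the unit disk $\DD$ are the unit disks
centered at $2j$ and $\mu+2j$. Therefore
\begin{equation}\label{high}
|\im\mu|\ge2\quad\Longrightarrow\quad\mu\in\M .
\end{equation}

\subsection{Construction of the quasidisk}

It is classical that the groups in $\inte\M^+$ are quasiconformally conjugate.
We recall the argument, due to Sullivan \cite{Su} and Bers \cite{Be}, because we
need the conjugacy to respect the involutions.

\begin{lem}\label{conj}
For $\mu\in\inte\M^\pm$ there is a quasiconformal homeomorphism $f$ of $\hC$ which
commutes with $P$ and $B_0$ and satisfies $f(\pm4i-z)=\mu-f(z)$.
It fixes $\R\cup\{\infty\}$ pointwise and preserves the upper and lower
half-planes.
\end{lem}

\begin{proof}
Take $U=\inte\M^\pm$, with base point $\pm4i$. Suppose that $g\in G$ is
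loxodromic at the base point. The holomorphic function $\tr^2\rho_{0,\mu}(g)$
omits $[0,4)$ on $U$ and is not identically $4$. By the open mapping theorem it
also omits $4$. So $g$ stays loxodromic, and its attracting fixed point is
holomorphic in $\mu$. In a discrete group, two loxodromic elements have the same
attracting fixed point exactly when they have a common positive power, and this
condition does not depend on $\mu$. The attracting fixed points thus form an
equivariant holomorphic motion. Theorem \ref{ekk} gives a quasiconformal map $f$
conjugating $\rho_{0,\pm4i}$ to $\rho_{0,\mu}$, which is the first assertion.

The group $\langle P,B_0\rangle$ has finite index in $\mathrm{PSL}(2,\Z)$ and
commutes with $f$. Hence $f$ fixes its parabolic fixed points, which are dense in
$\R\cup\{\infty\}$. As $f$ preserves orientation, it preserves each half-plane.
\end{proof}

\begin{prop}\label{disk}
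Let $\mu_+\in\inte\M^+$, $\mu_-\in\inte\M^-$ and $\eta=\mu_+-\mu_-$.
There is a bounded Jordan domain $\Delta\subset\C$ with the following properties.
\begin{enumerate}
\item $P\Delta=\hC\sm\ov\Delta$.
\item Let $\omega=2j+k\eta$ with $j,k\in\Z$. Then $\ov\Delta$ is disjoint from
$\mu_++\omega-\ov\Delta$. It is also disjoint from $\omega+\ov\Delta$, unless
$k=0$ and $|j|\le1$.
\item $B_\lam\Delta\cap\Delta=\emptyset$ for all $\lam$ in a neighborhood of $0$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $f_\pm$ be given by Lemma \ref{conj} for $\mu_\pm$. Define $f$ to be $f_+$ on
the closed upper half-plane and $f_-$ on the lower one. Then $f$ is a
quasiconformal homeomorphism of $\hC$ which fixes $1$ and $\infty$ and commutes
with $P$ and $B_0$. Put $\Delta=f(\DD)$. Property 1 is inherited from $\DD$,
as is the disjointness of $\ov\Delta$ and $2j+\ov\Delta$ for $|j|\ge2$.

For the rest of 2, let
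\[
Q_\pm(z)=\mu_\pm-z,\qquad
V_\pm=f(\{\pm\im z\ge2\})=f_\pm(\{\pm\im z\ge2\}).
\]
The sets $V_+,V_-,\ov\Delta$ are pairwise disjoint, and $V_\pm+2=V_\pm$.
Since $f_\pm$ conjugates $z\mapsto\pm4i-z$ to $Q_\pm$, we have
$Q_\pm(\C\sm V_\pm)\subset V_\pm$. So every nonempty alternating word in
$Q_+,Q_-$, followed by any translation in $2\Z$, maps $\ov\Delta$ into
$V_+\cup V_-$. These words are the maps $z\mapsto\mu_++k\eta-z$ with $k\in\Z$,
and $z\mapsto z+k\eta$ with $k\ne0$. This proves 2.

For 3, use the coordinate $w(z)=1/(z-1)$. The matrix of $B_\lam$ gives
\begin{equation}\label{cusp}
w(B_0Pz)=w(z)+1,\qquad w(B_\lam z)=w(z+2)+\cosh(\lam/2)-1 .
\end{equation}
By the first identity, the quasiconformal homeomorphism $F=w\circ f\circ w^{-1}$
of $\C$ satisfies $F(x+1)=F(x)+1$. Taking $x'=x+1$ in \eqref{qs}, we see that
$|y-x|\ge1$ implies $|F(y)-F(x)|\ge1/H$. The half-planes
\[
w(\DD)=\{\re x<-1/2\},\qquad w(\DD+2)=\{\re x>1/2\}
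\]
are at distance $1$. Their images $w(\Delta)$ and $w(\Delta+2)$ under $F$ are
therefore at distance at least $1/H$. By the second identity in \eqref{cusp},
$w(B_\lam\Delta)$ misses $w(\Delta)$ whenever $|\cosh(\lam/2)-1|<1/H$.
\end{proof}

\section{Main results}

\subsection{Horocyclic and tangential convergence}

Let $\beta_n\to2$ and $\lam_n$ be as in the introduction, and put
$\ze_n=4\pi i/\lam_n$. Then $\im\ze_n>0$, and $|\lam_n-r|<r$ is equivalent to
$\im\ze_n>2\pi/r$. So the convergence is horocyclic when $\im\ze_n\to\infty$,
and tangential when $\im\ze_n$ is bounded.

\begin{defn}
The sequence $\beta_n$ has \emph{type $\infty$} if $\im\ze_n\to\infty$.
It has \emph{type} $\ze\in\C$ if $\ze_n-2m_n\to\ze$ for some integers $m_n$.
We set
\[
\M(\infty)=\M,\qquad
\M(\ze)=\bigcap_{k\in\Z}(k\ze+\M)\ \ (\im\ze>0),\qquad
\M(\ze)=\emptyset\ \ (\ze\in\R).
\]
\end{defn}

A tangential sequence has a subsequence of finite type. In the notation of
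\cite[Theorem 6.6]{It}, this type is $2\xi$.

For closed sets $F_n,F\subset\C$, \emph{Hausdorff convergence} $F_n\to F$ means:
\begin{description}
\item[(H1)] each point of $F$ is the limit of a sequence $x_n\in F_n$;
\item[(H2)] each limit of points $x_{n_j}\in F_{n_j}$, $n_j\to\infty$, lies in $F$.
\end{description}
For open sets $O_n,O\subset\C$, \emph{Carath\'eodory convergence} $O_n\to O$ means:
\begin{description}
\item[(C1)] each compact subset of $O$ lies in $O_n$ for all large $n$;
\item[(C2)] each open set lying in infinitely many $O_n$ lies in $O$.
\end{description}

\subsection{The limit theorem}

\begin{thm}\label{precise}
Let $\beta_n\in\C\sm[-2,2]$ tend to $2$ with type $\ze$, finite or infinite.
\begin{enumerate}
\item $\inte\LL(\beta_n)\to\inte(i\M(\ze))$ in the sense of Carath\'eodory.
\item Every Hausdorff limit of a subsequence of $\LL(\beta_n)$ is contained in
$i\M(\ze)$ and contains the closure of $\inte(i\M(\ze))$.
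\item If $\M(\ze)$ is the closure of its interior, and in particular if
$\ze=\infty$, then $\LL(\beta_n)\to i\M(\ze)$ in the sense of Hausdorff.
\end{enumerate}
\end{thm}

All three parts will be read off from one lemma.

\begin{lem}\label{key}
In the situation of Theorem \ref{precise}, let $\mu_n\to\mu$ in $\C$.
\begin{enumerate}
\item[(a)] If $\mu_n\in\hL(\lam_n)$ for all large $n$, then $\mu\in\M(\ze)$.
\item[(b)] If $\mu\in\inte\M(\ze)$, then $\mu_n\in\hL(\lam_n)$ for all large $n$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By \eqref{period} and Theorem \ref{closed}, we have $\mu+\omega\in\M$ whenever
$\omega$ is a subsequential limit of points $\omega_n\in2\Z+\ze_n\Z$.
If $\ze=\infty$, take $\omega_n=0$. If $\im\ze>0$, take
$\omega_n=k(\ze_n-2m_n)$ for each $k\in\Z$. If $\ze$ were real, then
$0<\im\ze_n\to0$, and we could choose $\omega_n$ with $|\re\omega_n|\le1$ and
$\im\omega_n\to-\im\mu$. This would give a real point of $\M$, which is impossible.

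(b) We first choose $\mu_\pm$. If $\ze=\infty$, we may assume that
$\mu\in\inte\M^+$, since $\hL(\lam)=-\hL(\lam)$ by \eqref{dict}.
We then put $\mu_+=\mu$ and $\mu_-=-4i$. If $\ze$ is finite, then $\im\ze>0$, and
the progression $\mu+\Z\ze$ lies in $\inte\M$ and passes from $\M^-$ to $\M^+$.
By \eqref{period} we may add a fixed integer multiple of $\ze_n-2m_n$ to $\mu_n$.
So we may assume that
\[
\mu_+:=\mu\in\inte\M^+,\qquad \mu_-:=\mu-\ze\in\inte\M^- .
\]
In either case, let $\eta$ and $\Delta$ be as in Proposition \ref{disk}.
Note that $\eta=\ze$ when $\ze$ is finite.

Suppose that $\mu_n\notin\hL(\lam_n)$ along a subsequence. By Lemma \ref{klein},
there are $d_n\in D\sm\{1\}$ and $z_n,z_n'\in\Delta$ with
$\rho_{\lam_n,\mu_n}(d_n)z_n=z_n'$. Pass to a further subsequence so that
$z_n\to z$ and $z_n'\to z'$ in $\ov\Delta$, and so that either $d_n=b^{j_n}$ for
all $n$ or $d_n=b^{j_n}q$ for all $n$. Since $\phi_{\lam_n}$ tends to the
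identity, Hurwitz's theorem lets us write $z_n=\phi_{\lam_n}(u_n)$ and
$z'_n=\phi_{\lam_n}(u'_n)$ with $u_n\to z$ and $u_n'\to z'$.
By \eqref{lin}, in the two cases respectively,
\[
u_n'=\omega_n+u_n\quad\text{or}\quad u_n'=\mu_n+\omega_n-u_n,
\qquad \omega_n=2j_n+k_n\ze_n,\quad k_n\in\Z .
\]
Hence $\omega_n$ converges to some $\omega$, and $z'=\omega+z$ or
$z'=\mu_++\omega-z$.

Since $\im\omega_n=k_n\im\ze_n$ converges, $k_n$ is eventually a constant $k$,
and $k=0$ if $\ze=\infty$. It follows that $\omega\in2\Z+k\eta$.
Part 2 of Proposition \ref{disk} now rules out the second case, and in the first
case it forces $k=0$ and $|\omega|\le2$. Thus $2j_n\to\omega$, and since $d_n\ne1$
we get $d_n=b^{\pm1}$ for large $n$. Then $B_{\lam_n}\Delta$ meets $\Delta$,
contrary to part 3 of the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{precise}]
If $\alpha_n\to i\mu$, Hurwitz's theorem gives $\alpha_n=h_{\lam_n}(\mu_n)$ for
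large $n$, with $\mu_n\to\mu$. By \eqref{dict}, Lemma \ref{key} therefore holds
with $\LL(\beta_n)$ and $i\M(\ze)$ in place of $\hL(\lam_n)$ and $\M(\ze)$.
It also applies to every subsequence.

Part (a) of the lemma is (H2), and for constant sequences it gives (C2).
Suppose that (C1) fails for a compact set $X\subset\inte(i\M(\ze))$. Then, along
a subsequence, there are points $\alpha_n\notin\LL(\beta_n)$ converging to a point
of $X$. This contradicts (b), so 1 holds.

The set of $\alpha$ with $\dist(\alpha,\LL(\beta_n))\to0$ is closed, and by (b) it
contains $\inte(i\M(\ze))$. So (H1) holds at every point of the closure of
$\inte(i\M(\ze))$. Together with (H2), this proves 2 and 3; for $\ze=\infty$ the
hypothesis of 3 holds by Theorem \ref{minsky}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The horocyclic case is part 3 of Theorem \ref{precise} with $\ze=\infty$.
In the tangential case, pass to a subsequence of finite type $\ze$.
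Every sequence of closed subsets of $\C$ has a Hausdorff convergent subsequence,
possibly with empty limit, and by part 2 the limit lies in
$i\M(\ze)\subset i\M=\LL(2)$. It remains to see that $\M(\ze)\ne\M$.
This is clear for real $\ze$. If $\im\ze>0$, then $k\ze\in\M$ for large $k$ by
\eqref{high}, whereas $k\ze\notin\M(\ze)$ because $0\notin\M$.
\end{proof}

\section{Exceptional tangential limits}

We finish by showing that the hypothesis in part 3 of Theorem \ref{precise} is
usually satisfied, but cannot be removed.

\begin{prop}\label{exc}
\begin{enumerate}
\item The set $\M(\ze)$ is the closure of its interior whenever $\im\ze>4$, and
also for all $\ze$ outside a meager subset of the upper half-plane.
\item There is a sequence $\beta_n\to2$ of finite type $\ze$ such that
$\M(\ze)\ne\emptyset$, while $\LL(\beta_n)\to\emptyset$ in the sense of Hausdorff.
\end{enumerate}
\end{prop}

\begin{proof}
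Let $\mu_\pm\in\inte\M^\pm$. Proposition \ref{disk} and Lemma \ref{klein}, with
$\lam=0$, show that $\mu_++k(\mu_+-\mu_-)\in\M$ for all $k\in\Z$. By taking
limits, the same holds for all $\mu_\pm\in\M^\pm$. For $\im\ze>0$ we thus obtain
the following formula (compare \cite[Proposition 4.7]{Br}):
\begin{equation}\label{union}
\M(\ze)=\Z\ze+X(\ze),\qquad\text{where }X(\ze)=\M^+\cap(\ze+\M^-).
\end{equation}

For 1, it is enough that $X(\ze)$ be the closure of its interior.
If $\im\ze>4$, then by \eqref{high} each point of $X(\ze)$ is interior to one of
$\M^+$ and $\ze+\M^-$. It is a limit of interior points of the other, and hence
of interior points of $X(\ze)$. For the second assertion, let $V$ range over a
countable base of open disks in $\C$, and consider the open sets
\[
O_V=\{\mu_+-\mu_-:\ \mu_+\in V\cap\inte\M^+,\ \mu_-\in\inte\M^-\}.
\]
If $V$ meets $X(\ze)$, then $\ze\in\ov{O_V}$. If $\ze\in O_V$, then $V$ meets
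$\inte X(\ze)$. So $\inte X(\ze)$ is dense in $X(\ze)$ unless $\ze$ lies in one of
the nowhere dense sets $\partial O_V$.

For 2, note that $\M^+$ is closed and invariant under translation by $2$.
It therefore has a point $\mu_0$ of least imaginary part $y_0>0$.
Put $\ze=2\mu_0$. Since $\mu_0-\ze=-\mu_0\in\M^-$, we have $\mu_0\in\M(\ze)$ by
\eqref{union}. Now let $\eta_n=\ze-iy_0/n$. As $0<\im\eta_n<2y_0$, every
progression $\mu+\Z\eta_n$ meets the strip $|\im z|<y_0$, which misses $\M$.
Thus $\M(\eta_n)=\emptyset$.

For fixed $n$, the numbers
\[
\beta_{n,m}=2\cosh\frac{2\pi i}{\eta_n+2m}
\]
tend to $2$ with type $\eta_n$ as $m\to\infty$. By Theorem \ref{precise}, we can
choose $m_n\ge n$ so that $\LL(\beta_{n,m_n})$ misses the disk $\{|\alpha|\le n\}$.
The sequence $\beta_n=\beta_{n,m_n}$ tends to $2$ and has type $\ze$, because
$\ze_n-2m_n=\eta_n\to\ze$. Its slices converge to the empty set.
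\end{proof}

\end{document}
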